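\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\de}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\spt}{\mathrm{spt}}
\newcommand{\Df}{\nabla^f}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\title[A short proof of the Sobolev Bernstein theorem]{A short proof of the
Bernstein theorem for Sobolev intrinsic graphs in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C17, 49Q20}
\keywords{Heisenberg group, Bernstein problem, intrinsic graphs, stability}

\begin{document}

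\begin{abstract}
We give a short, self-contained proof that, in the first Heisenberg group, a
stable entire intrinsic graph of class $W^{1,4}_\loc$ is a vertical plane.
This contains the theorem of Nicolussi Golo, Serra Cassano and Vedovato and
removes its assumption of exponential integrability. Lagrangian coordinates are
replaced by a Hardy-type inequality and a duality argument.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note simplifies and strengthens the main result of \cite{NSV}, a Bernstein
theorem for Sobolev intrinsic graphs in the first Heisenberg group $\HH$.
Background on the problem can be found in \cite{NS,SV}. For general stable
surfaces of class $C^2$ see \cite{HRR}, for ruled area minimizers see
\cite{Young}, and for recent counterexamples in higher Heisenberg groups see
\cite{GV}.

Let $f$ be a continuous Sobolev function of $(\eta,\tau)\in\R^2$, and let
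$\Df=\de_\eta+f\de_\tau$. Over a compact set $K$, the intrinsic graph of $f$ has
sub-Riemannian area
\[
\mathscr A_f(K)=\int_K\sqrt{1+(\Df f)^2}\dd\eta\dd\tau .
\]
Given $\phi\in C^\infty_c(\R^2)$, let $I_f(\phi)$ and $II_f(\phi)$ be the first
and second derivatives of
$\epsilon\mapsto\mathscr A_{f+\epsilon\phi}(\spt\,\phi)$ at $\epsilon=0$.
The function $f$ is \emph{stationary} if $I_f(\phi)=0$ for every $\phi$, and
\emph{stable} if in addition $II_f(\phi)\ge0$ for every $\phi$.

Stable entire graphs were shown to be vertical planes for $f\in C^2$ in
\cite{BSV}, for $f\in C^1$ in \cite{GR}, and for locally Lipschitz $f$ in
\cite{NS}. In \cite{NSV}, Nicolussi Golo, Serra Cassano and Vedovato reached the
same conclusion assuming that
\begin{equation}\label{eq:old}
f\in W^{1,q}_\loc(\R^2)\text{ for some }q>4,\qquad
e^{\kappa|\de_\tau f|}\in L^1_\loc(\R^2)\text{ for some }\kappa>0 ,
\end{equation}
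and they asked whether these two conditions are needed. We prove the following.

\begin{thm}[Bernstein theorem in $W^{1,4}_\loc$]\label{thm:main}
Every stable $f\in W^{1,4}_\loc(\R^2)$ has the form $f(\eta,\tau)=a\eta+b$ with
$a,b\in\R$.
\end{thm}

The proof is completed in Section~\ref{sec:second}. Since \eqref{eq:old} implies
$f\in W^{1,4}_\loc(\R^2)$, Theorem~\ref{thm:main} contains the theorem of
\cite{NSV}.

The proofs in \cite{BSV,NS,NSV} construct the flow of $\Df$, show that the graph
is ruled by horizontal lines, and study the second variation along each line.
Under \eqref{eq:old}, this requires the theory of flows of \cite{ANS} and results
on compositions with Sobolev homeomorphisms of finite distortion. We use no flow
and no change of variables. Instead, we show that a stationary $f$ satisfies
\[
II_f(\phi)=\int_{\R^2}
\frac{(\Df\phi+2\phi\,\de_\tau f)^2-3(\phi\,\de_\tau f)^2}{(1+(\Df f)^2)^{3/2}}
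\dd\eta\dd\tau ,
\]
so that stability is a Hardy-type inequality with potential $(\de_\tau f)^2$.
By duality, this inequality yields a square-integrable solution of a transport
equation whose source is a weighted truncation of $(\de_\tau f)^2$. A cut-off
argument then shows that the source vanishes.

The individual tools are classical. Lemma~\ref{lem:chain} is a case of the
commutator argument of Friedrichs and DiPerna--Lions \cite[Lemma~II.1]{DL}, and
we include its proof. Proposition~\ref{prop:identity} is a conservation law of
Noether type. It plays the role of the integration by parts that
\cite{BSV,NS,NSV} perform in Lagrangian coordinates. Solving an equation by
means of an estimate for its adjoint is the standard $L^2$ method, as in
\cite{Hor}. Playing an integrability exponent against area growth is familiar
from \cite{SSY}.

The same proof works in $W^{1,q}_\loc$ for $q>2+2/\sqrt3\approx3.155$, while the
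statement is false for $q<3$ by \cite{NS}. We do not settle the range
$3\le q\le2+2/\sqrt3$.

\subsection*{Plan of the paper}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:transport} proves
two lemmas on the vector field $\Df$. Stationarity is used in
Section~\ref{sec:first} and stability in Section~\ref{sec:second}.
Section~\ref{sec:examples} contains two examples, and Appendix~\ref{sec:app}
treats exponents below $4$. Neither is needed for Theorem~\ref{thm:main}.

\section{Preliminaries and notation}\label{sec:prelim}

We identify $\HH$ with $\R^3$, with product
\[
(x,y,z)\cdot(x',y',z')=\big(x+x',\,y+y',\,z+z'+\tfrac12(xy'-x'y)\big).
\]
The intrinsic graph of $f$ consists of the points
$(0,\eta,\tau)\cdot(f(\eta,\tau),0,0)$. For $f=a\eta+b$ it is the vertical plane
$\{x=ay+b\}$.

Throughout Sections~\ref{sec:prelim}--\ref{sec:second} we fix
$f\in W^{1,4}_\loc(\R^2)$, which is continuous by Morrey's embedding. Integrals
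are taken over $\R^2$ with respect to Lebesgue measure unless stated otherwise,
and $W^{1,4}_c$ is the space of compactly supported functions in
$W^{1,4}(\R^2)$. With $F(s)=\sqrt{1+s^2}$, we set
\[
g=\de_\tau f,\qquad u=\Df f,\qquad \nu=F'(u),\qquad
w=F''(u)=(1+u^2)^{-3/2}.
\]
Then $g,u\in L^4_\loc$, $|\nu|<1$, $0<w\le1$ and $w=(1-\nu^2)^{3/2}$.

For $\phi\in C^\infty_c(\R^2)$ we have
\[
\nabla^{f+\epsilon\phi}(f+\epsilon\phi)
=u+\epsilon(\Df\phi+g\phi)+\tfrac12\epsilon^2\de_\tau(\phi^2).
\]
Since $F'$ and $F''$ are bounded, we may differentiate twice under the integral
sign. This gives the variation formulas of \cite{MSV}:
\begin{equation}\label{eq:variations}
I_f(\phi)=\int\nu\,(\Df\phi+g\phi),\qquad
II_f(\phi)=\int w\,(\Df\phi+g\phi)^2+\int\nu\,\de_\tau(\phi^2).
\end{equation}

\begin{definition}[Weak derivative along $\Df$]\label{def:weak}
For $v\in L^{4/3}_\loc$ and $k\in L^1_\loc$, we write $\Df v=k$ if
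\begin{equation}\label{eq:weak}
\int v\,(\Df\phi+g\phi)=-\int k\,\phi
\qquad\text{for all }\phi\in C^\infty_c(\R^2).
\end{equation}
\end{definition}

For $v\in C^1$ this agrees with the pointwise derivative, because
$\Df\phi+g\phi=\de_\eta\phi+\de_\tau(f\phi)$. Identity \eqref{eq:weak} extends to
all $\phi\in W^{1,4}_c$, since the mollifications of such a $\phi$ converge both
uniformly and in $W^{1,4}$. By \eqref{eq:variations}, $f$ is stationary exactly
when $\Df\nu=0$.

\section{Transport along the vector field $\Df$}\label{sec:transport}

In this section $f$ need not be stationary.

\begin{lemma}[Chain rule]\label{lem:chain}
Let $v\in L^2_\loc$ satisfy $\Df v=k\in L^{4/3}_\loc$. If $\beta\in C^1(\R)$ and
$|\beta'(s)|\le C(1+|s|^{1/2})$, then $\Df(\beta(v))=\beta'(v)\,k$.
\end{lemma}

\begin{proof}
Let $\rho_\epsilon$ be a standard mollifier and write
$v_\epsilon=v*\rho_\epsilon$. Testing \eqref{eq:weak} with translates of
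$\rho_\epsilon$ gives
$k_\epsilon=\de_\eta v_\epsilon+\de_\tau(fv)_\epsilon-(gv)_\epsilon$. Hence
$\Df v_\epsilon=k_\epsilon+T_\epsilon v$, where
\[
T_\epsilon v(p)=\int\big(f(p)-f(p-\xi)\big)\,v(p-\xi)\,
\de_\tau\rho_\epsilon(\xi)\dd\xi+(gv)_\epsilon(p).
\]
Fix balls $B\Subset B'$. For small $\xi$ we have
$\|f-f(\cdot-\xi)\|_{L^4(B)}\le|\xi|\,\|Df\|_{L^4(B')}$, and
$\int|\xi|\,|\de_\tau\rho_\epsilon(\xi)|\dd\xi$ does not depend on $\epsilon$.
So, for small $\epsilon$, the inequalities of Minkowski and H\"older give
\[
\|T_\epsilon v\|_{L^{4/3}(B)}\le C\,\|Df\|_{L^4(B')}\|v\|_{L^2(B')} .
\]
If $v$ is smooth, then
$T_\epsilon v=f(\de_\tau v)_\epsilon-(f\de_\tau v)_\epsilon\to0$ uniformly on
$B$. By linearity and density, $T_\epsilon v\to0$ in $L^{4/3}(B)$ for every
$v\in L^2_\loc$. Therefore $\Df v_\epsilon\to k$ in $L^{4/3}_\loc$.

Since $v_\epsilon\to v$ in $L^2_\loc$, the growth condition on $\beta'$ gives
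$\beta(v_\epsilon)\to\beta(v)$ in $L^{4/3}_\loc$ and
$\beta'(v_\epsilon)\to\beta'(v)$ in $L^4_\loc$. We can thus pass to the limit in
\[
\int\beta(v_\epsilon)(\Df\phi+g\phi)
=-\int\beta'(v_\epsilon)\,(\Df v_\epsilon)\,\phi .\qedhere
\]
\end{proof}

The coefficient $\frac23$ in the next lemma is chosen so that $|v|^{3/2}$ solves
an equation in divergence form.

\begin{lemma}[Liouville property]\label{lem:liouville}
Suppose that $\int v^2/w<\infty$ and
\[
\Df v=S-\tfrac23\,gv,\qquad\text{where }0\le S\in L^{4/3}_\loc .
\]
Then $v=0$ and $S=0$ almost everywhere.
\end{lemma}

\begin{proof}
Let $v_\pm=\max\{\pm v,0\}$. As $v\in L^2$ and $gv\in L^{4/3}_\loc$,
Lemma~\ref{lem:chain} gives
$\Df(v_\pm^{3/2})=\pm\frac32v_\pm^{1/2}S-g\,v_\pm^{3/2}$. In the weak form
\eqref{eq:weak} of this equation the terms containing $g$ cancel, and we get
\begin{equation}\label{eq:monotone}
\pm\int v_\pm^{3/2}\,\Df\psi=-\frac32\int v_\pm^{1/2}S\,\psi\le0
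\qquad\text{whenever }0\le\psi\in W^{1,4}_c .
\end{equation}

Take $\theta\in C^\infty_c((-1,1))$ with $0\le\theta\le1$ and $\theta(0)=1$, and
define
\[
\Theta_R=\theta(\eta/R)\,\theta(\tau/R^2)\,\theta(f/R)\in W^{1,4}_c .
\]
Then $\Theta_R\to1$ pointwise as $R\to\infty$, and $\Theta_R$ is supported in the
rectangle $Q_R=[-R,R]\times[-R^2,R^2]$, whose area is $4R^3$. The operator $\Df$
maps $\eta,\tau,f$ to $1,f,u$ respectively, and $|f|\le R$ wherever
$\theta(f/R)\ne0$. Hence, with constants independent of $R$,
\[
|\Df\Theta_R|\le\frac CR\,(1+u^2)^{1/2}=\frac CR\,w^{-1/3}\le\frac CR\,w^{-3/4}.
\]
Using \eqref{eq:monotone} with $\psi=(2\pm\arctan\eta)\,\Theta_R$, and then
H\"older's inequality, we obtain
\begin{align*}
\int\frac{v_\pm^{3/2}\,\Theta_R}{1+\eta^2}
\le4\int|v|^{3/2}\,|\Df\Theta_R|
&\le\frac CR\int_{Q_R}\Big(\frac{v^2}w\Big)^{3/4}\\
&\le\frac CR\,(4R^3)^{1/4}\Big(\int\frac{v^2}w\Big)^{3/4}.
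\end{align*}
The last quantity tends to $0$ as $R\to\infty$, so $v_\pm=0$ by Fatou's lemma.
The equation then gives $S=0$.
\end{proof}

\section{Consequences of the first variation}\label{sec:first}

For smooth $f$ one has $\de_\tau u=\Df g+g^2$. The next proposition is a weak,
weighted form of this identity, in which no second derivative of $f$ appears.

\begin{proposition}\label{prop:identity}
If $f$ is stationary and $0\le\psi\in C^\infty_c(\R^2)$, then
\begin{equation}\label{eq:identity}
\int\nu\,\de_\tau\psi=\int w\,g\,\Df\psi .
\end{equation}
\end{proposition}

\begin{proof}
Since $\Df\nu=0$, Lemma~\ref{lem:chain} with $\beta(s)=\max\{1-s^2,0\}^{3/2}$
gives $\Df w=0$. Let $H$ be either $F$ or $F'+2F$. Both functions are convex,
because
\[
(F'+2F)''(s)=(1+s^2)^{-5/2}(2s^2-3s+2)>0 .
\]
The function $m=H'(u)$ equals $\nu$ or $w+2\nu$. In both cases $m$ is bounded and
$\Df m=0$.

For $h\ne0$, write $\delta v(\eta,\tau)=v(\eta,\tau+h)-v(\eta,\tau)$. From
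$u=\de_\eta f+fg$ we get
\[
\delta u=\Df(\delta f)+g\,\delta f+\delta f\,\delta g .
\]
Convexity gives $\delta(H(u))\ge m\,\delta u$. Testing $\Df m=0$ with
$\psi\,\delta f\in W^{1,4}_c$, we deduce that
\[
\int\psi\,\delta(H(u))\ \ge\ \int\psi\,m\,\delta u
\ =\ \int m\,\delta f\,\big(\psi\,\delta g-\Df\psi\big).
\]
Divide by $h$ and let $h\to0$. The left-hand side tends to
$-\int H(u)\,\de_\tau\psi$, as one sees by moving the difference quotient onto
$\psi$. The right-hand side tends to $-\int m\,g\,\Df\psi$, because
$\delta f/h\to g$ and $\delta g\to0$ in $L^2_\loc$. The two signs of $h$ give
opposite inequalities between these limits, so
\[
\int H(u)\,\de_\tau\psi=\int H'(u)\,g\,\Df\psi .
\]
This identity is linear in $H$ and holds for $F$ and for $F'+2F$. It therefore
holds for $H=F'$, which is \eqref{eq:identity}.
\end{proof}

\section{Consequences of the second variation}\label{sec:second}

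Let $\|\cdot\|_w$ be the norm of the Hilbert space
$L^2_w=L^2(\R^2,w\dd\eta\dd\tau)$, and set
\[
A\phi=\Df\phi+\tfrac13\,g\phi .
\]

\begin{proposition}[Hardy-type inequality]\label{prop:hardy}
If $f$ is stable, then for all $\phi\in C^\infty_c(\R^2)$
\[
\big(\sqrt3-\tfrac53\big)\,\|g\phi\|_w\le\|A\phi\|_w .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:variations} and \eqref{eq:identity} with $\psi=\phi^2$,
\[
0\le II_f(\phi)=\int w\,\big[(\Df\phi+g\phi)^2+2g\phi\,\Df\phi\big]
=\|\Df\phi+2g\phi\|_w^2-3\|g\phi\|_w^2 .
\]
Hence
$\sqrt3\,\|g\phi\|_w\le\|A\phi+\frac53g\phi\|_w\le\|A\phi\|_w+\frac53\|g\phi\|_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a ball $B$ and let $S=w\,g^2\,\mathbf 1_B\in L^2$. Since $\sqrt3>\frac53$,
the Cauchy--Schwarz inequality and Proposition~\ref{prop:hardy} give
\[
\Big|\int S\phi\Big|\le\|g\mathbf 1_B\|_w\,\|g\phi\|_w\le C_B\,\|A\phi\|_w
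\qquad\text{for all }\phi\in C^\infty_c(\R^2).
\]
Thus $A\phi\mapsto-\int S\phi$ is a well-defined bounded linear functional on a
subspace of $L^2_w$. By the Riesz representation theorem, there is
$v_0\in L^2_w$ with $\int w\,v_0\,A\phi=-\int S\phi$ for all $\phi$. The function
$v=wv_0$ satisfies $\int v^2/w<\infty$ and
\[
\int v\,(\Df\phi+g\phi)=-\int\big(S-\tfrac23gv\big)\phi ,
\]
that is, $\Df v=S-\frac23gv$. Lemma~\ref{lem:liouville} gives $S=0$. Since $w>0$
and $B$ is arbitrary, $\de_\tau f=0$ almost everywhere.

So $f$ and $\nu=F'(\de_\eta f)$ depend only on $\eta$, and $\Df\nu=0$ reduces to
$\de_\eta\nu=0$. As $F'$ is injective, $\de_\eta f$ is constant, and
$f(\eta,\tau)=a\eta+b$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{A function without exponential integrability}
The function $f(\eta,\tau)=|\tau|^{4/5}$ belongs to $W^{1,q}_\loc(\R^2)$ for all
$q<5$, but $e^{\kappa|\de_\tau f|}$ is not locally integrable for any
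$\kappa>0$. Hence $W^{1,4}_\loc(\R^2)$ is strictly larger than the class
\eqref{eq:old}.

\subsection{A stable graph that is not a plane}
In \cite[Section~7]{NS} there is a stable function that belongs to
$W^{1,q}_\loc(\R^2)$ for all $q<3$ and whose graph is not a vertical plane. So
the exponent in Theorem~\ref{thm:main} cannot be taken below $3$.

\appendix
\section{Exponents below four}\label{sec:app}

\begin{proposition}
Theorem~\ref{thm:main} holds for $f\in W^{1,q}_\loc(\R^2)$ whenever
$q>2+2/\sqrt3$.
\end{proposition}

\begin{proof}
We may assume $q\le4$. Put
\[
q'=\frac q{q-1},\qquad\frac1r=\frac12+\frac1q,\qquad
\gamma=2-\frac2q,\qquad\lambda=1-\frac1\gamma=\frac{q-2}{2q-2}.
\]
The assumption on $q$ is equivalent to $\lambda>2-\sqrt3$. We repeat the proof
with $W^{1,q}$ in place of $W^{1,4}$ and with the following changes.

In Definition~\ref{def:weak}, take $v\in L^{q'}_\loc$. In Lemma~\ref{lem:chain},
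assume $k\in L^r_\loc$ and $|\beta'(s)|\le C(1+|s|^{\gamma-1})$. Then
$T_\epsilon v\to0$ in $L^r_\loc$, while $\beta(v_\epsilon)$ converges in
$L^{q'}_\loc$ and $\beta'(v_\epsilon)$ converges in $L^{r'}_\loc$, because
$q'=2/\gamma$ and $r'=2/(\gamma-1)$.

In Lemma~\ref{lem:liouville}, assume $\Df v=S-\frac1\gamma gv$ with
$0\le S\in L^r_\loc$, and use $v_\pm^\gamma$ in place of $v_\pm^{3/2}$. Since
$w^{-1/3}\le w^{-\gamma/2}$, the final bound becomes
$CR^{3/q-1}(\int v^2/w)^{\gamma/2}$. This tends to $0$ because $q>3$.

Proposition~\ref{prop:identity} is unchanged. With $A\phi=\Df\phi+\lambda g\phi$,
Proposition~\ref{prop:hardy} holds with the positive constant
$\sqrt3-2+\lambda$. Finally, $S=wg^2\mathbf 1_B$ lies in
$L^{q/2}_\loc\subset L^r_\loc$, and duality yields
$\Df v=S-(1-\lambda)gv=S-\frac1\gamma gv$, as required.
\end{proof}

\end{document}
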